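\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\one{\mathbf 1}
\def\C{\mathbb C}
\def\F{\mathcal F}
\def\H{\mathcal H}
\def\M{\mathcal M}
\def\P{\mathcal P}
\def\V{\mathcal V}
\def\L{\mathfrak L}
\def\O{\mathfrak O}
\def\n{\mathfrak n}
\def\b{\mathfrak b}
\def\B{\mathbf B}
\def\q{\mathbf q}
\def\Tr{\operatorname{Tr}}
\def\pf{\noindent{\bf Proof.} }
\def\eop{\hfill$\Box$\medskip}

\begin{document}

\title{Splitting of the full Kostant-Toda lattice and multi-Hamiltonian
structure on all coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the full Kostant-Toda lattice of size $n$, with its linear,
quadratic and cubic brackets, is birationally isomorphic to the product of
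ordinary Toda lattices of sizes $n,n-2,n-4,\ldots$. This extends the three
brackets to an infinite compatible family. The same construction gives a
multi-Hamiltonian structure for the Toda flows on a family of translates of
any coadjoint orbit of the triangular group.
\end{abstract}

\section{}

Moser \cite{moser} solved the finite non-periodic Toda lattice by trading a
Jacobi matrix for a rational function, its Weyl function. Faybusovich and
Gekhtman \cite{fg} showed that this map also accounts for the higher
Hamiltonian structures of the lattice, found earlier in \cite{dam1}. They
constructed compatible brackets on rational functions, beginning with the
Atiyah-Hitchin bracket \cite{at}, and carried them over to one-parameter
families of elementary coadjoint orbits of the triangular group. For
$n\times n$ matrices these orbits have dimension $2n-2$, and a generic matrix
of the family can be recovered from its Weyl function. Later applications
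(e.g. \cite{gn}, \cite{gsv}, \cite{van}) rely on the same property. Two
questions were left open in \cite{fg}: how to treat larger orbits, in
particular generic ones, and how the construction fits the bi-Hamiltonian
geometry of Gelfand and Zakharevich \cite{gz}.

The full Kostant-Toda lattice has a phase space of dimension $n(n+1)/2$, so
the Weyl function is far from determining the matrix. The system is
integrable on generic orbits by means of rational ``chopping'' integrals
(\cite{dlnt}, \cite{efs}, \cite{gs}). The strongest multi-Hamiltonian result
known to us is due to Damianou, Paschalis and Sophocleous \cite{dps}. It
provides three compatible polynomial brackets, and their construction does not
produce an infinite sequence (see \cite[Sect.~VI]{dam2}, and also \cite{dm}).

Our aim is to prove that the Weyl function splits off as a direct factor, for
the three brackets at once, and that the other factor is a full lattice of
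size $n-2$. Iteration identifies the full lattice birationally with a product
of tridiagonal lattices (Theorem \ref{main}). The three brackets thus become
the first terms of an infinite compatible family, with Lenard relations for
all chopping integrals and with master symmetries. For $n\ge4$ the new
brackets have poles, and we show that these cannot be avoided. The first step
of the splitting is defined on a dense part of every indecomposable orbit, so
the main theorem of \cite{fg} extends to all orbits (Theorem \ref{orbits}). We
also find that the Kostant-Toda pencil is generically a product of Kronecker
blocks, a property conjectured for the full Toda lattice in \cite{gz}. This
answers both questions of \cite{fg}. The closest precursors of the splitting
are the action-angle variables of \cite{dlnt} and the recursive description of
generic orbits in \cite{gs}; both concern the linear bracket only.

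Sect.~2 collects definitions and the facts needed from \cite{fg}. In sect.~3
the three polynomial brackets are rewritten on a variety of flags of
polynomials. Sect.~4 contains the splitting and its consequences for the full
phase space. Arbitrary orbits and master symmetries are treated in sect.~5.

Two problems remain. We do not know whether the factor complementary to the
Weyl function on a non-generic orbit can always be split further. We also do
not consider simple Lie algebras of other types.

\section{}

We work over $\C$ with $n\times n$ matrices indexed by $1,\ldots,n$ (the size
is $n+1$ in \cite{fg}). A bracket is identified with its bivector $\pi$, and
$\pi\,dH$ is the vector field $\{\cdot,H\}$. The Lie derivative is denoted by
$\L$.

Let $\b_+,\b_-,\n_-$ consist of the upper, lower and strictly lower triangular
matrices, and let $\B_-$ be the group of invertible elements of $\b_-$. Let
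$J$ be the matrix with ones on the subdiagonal and zeros elsewhere, and put
$\H_n=J+\b_+$. We write $A=A_{\le0}+A_{>0}=A_{<0}+A_{\ge0}$ for the triangular
decompositions of a matrix. The Kostant-Toda flows on $\H_n$ are
\begin{equation}
\nu_m:\quad \dot X=[X,(X^m)_{\le0}]\qquad(m\ge0).
\label{lax}
\end{equation}
Put $H_j=\frac1j\Tr X^j$ for $j\ne0$ and $H_0=\ln\det X$. Then
$\nu_m=\pi_0\,dH_{m+1}$ for the linear bracket
$$
\pi_0:\quad\{\varphi,\psi\}=\Tr\big(X\,[(\nabla\psi)_{\le0},(\nabla\varphi)_{\le0}]\big).
$$
Its symplectic leaves are the coadjoint orbits
$\O=\{J+(bXb^{-1})_{\ge0}: b\in\B_-\}$.

Following \cite{dps}, \cite{dm}, consider a vector field tangent to $\H_n$ of
the form
\begin{equation}
Y:\quad\dot X=X^2+[X,B(X)],
\label{Y}
\end{equation}
where $B(X)$ is lower bidiagonal with a constant subdiagonal. (Those papers
use transposed matrices and the subdiagonal $1,\ldots,n-1$.) Two such fields
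differ by a constant multiple of $\nu_1$. Indeed, let $B$ be lower bidiagonal
and $[X,B]\in\b_+$. The second subdiagonal of $[X,B]$ shows that all
subdiagonal entries of $B$ equal one number $t$. The first subdiagonal then
shows that the diagonal matrix $B-tX_{\le0}$ is scalar. By the quadratic and
the cubic bracket we mean
\begin{equation}
\pi_1=-\tfrac12\,\L_Y\pi_0,\qquad \pi_2=-\L_Y\pi_1 .
\label{pi12}
\end{equation}
We shall see that they do not depend on the choice of $Y$.

For $2s<n$, delete the first $s$ columns and the last $s$ rows of $z\one-X$.
For generic $X$ the determinant of the remaining matrix has degree $n-2s$ in
$z$. Its monic multiple is denoted by $P_s(z,X)$. The coefficients of the
$P_s$ are the chopping integrals.

Let $Rat_n$ be the space of pairs $(p,q)$ of monic polynomials of degrees $n$
and $n-1$, written as fractions $q/p$; this is $Rat'_n$ in \cite{fg}. Coprime
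pairs form an open subset $Rat_n^\circ$. The Weyl function
$$
M(X)=\big((\lambda\one-X)^{-1}\big)_{11}=\frac{q(\lambda)}{p(\lambda)},
\qquad p(\lambda)=\det(\lambda\one-X),
$$
defines a map $M:\H_n\to Rat_n$. Its restriction to tridiagonal matrices is
birational.

The brackets of \cite[Proposition 3.1]{fg} are defined for $p$ monic of degree
$n$ and $\deg q<n$. The coefficients of $p$ commute, so do those of $q$, and
\begin{equation}
\{p(\lambda),q(\mu)\}_k=\frac{p(\lambda)q^{[k]}(\mu)-p(\mu)q^{[k]}(\lambda)}{\lambda-\mu},
\qquad q^{[k]}=\lambda^kq \bmod p .
\label{bez}
\end{equation}
In terms of the roots $\lambda_i$ of $p$ and $y_i=\ln q(\lambda_i)$ they read
\begin{equation}
\{\lambda_i,\lambda_j\}_k=\{y_i,y_j\}_k=0,\qquad
\{y_i,\lambda_j\}_k=\lambda_i^k\delta_{ij}.
\label{theta}
\end{equation}
The derivation of (\ref{theta}) in \cite{fg} is valid for every $k\ge0$, and
(\ref{theta}) shows that the brackets are Poisson and compatible. They are
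invariant under rescaling of $q$. Hence they induce regular compatible brackets
$\theta_k$ on $Rat_n$, where the $y_i$ are taken up to a common additive
constant. Regarding $H_j$ as a function of the $\lambda_i$, we have
\begin{equation}
\theta_k\,dH_j=\theta_0\,dH_{j+k}.
\label{lenardRat}
\end{equation}
For $k=0$ the matrix of (\ref{bez}) is the Bezout matrix of $p$ and $q$, which
is invertible when they are coprime. The rescaling of $q$ is generated by
$H_1$. Therefore the kernel of $\theta_0$ on $Rat_n^\circ$ is spanned by
$dH_1$.

\section{}

Let $\P_n$ be the space of polynomials of degree at most $n$, and let $\F_n$ be
the variety of complete flags $F_1\subset\cdots\subset F_{n+1}=\P_n$. For
$X\in\H_n$ let $q_j(\lambda)$ be the characteristic polynomial of the lower
right $j\times j$ block. Thus $q_0=1$, $q_{n-1}=q$ and $q_n=p$. Expanding each
of these determinants along its first row, we get
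\begin{equation}
(\lambda\one-X)\q=p\,e_1,\qquad \q=(q_{n-1},\ldots,q_0)^T .
\label{rec}
\end{equation}
By (\ref{rec}), any sequence of monic polynomials $q_j$ of degrees $j$ comes
from exactly one $X$ (cf. \cite{kw}). So the map $X\mapsto F(X)$, where
$$
F_k(X)=\langle q_n,\ldots,q_{n-k+1}\rangle ,
$$
identifies $\H_n$ with the open set of flags transversal to
$\P_0\subset\P_1\subset\cdots$. In these coordinates the vector field on
$\F_n$ generated by $\xi\in\mathfrak{gl}(\P_n)$ is
\begin{equation}
\dot q_j=\Pi_j\,\xi q_j ,
\label{action}
\end{equation}
where $\Pi_j$ is the projection onto $\P_{j-1}$ along
$\langle q_j,\ldots,q_n\rangle$.

For $c(\lambda)=c_0+c_1\lambda+c_2\lambda^2$ put
$c(\lambda,\mu)=c_0+\frac12c_1(\lambda+\mu)+c_2\lambda\mu$. View
$\P_n\otimes\P_n$ as a space of polynomials in $\lambda,\mu$ and define an
operator on it by
$$
(r_c\Gamma)(\lambda,\mu)=c(\lambda,\mu)\,
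\frac{\Gamma(\lambda,\mu)-\Gamma(\mu,\lambda)}{\lambda-\mu}.
$$
Conjugation by the flip changes its sign, so
$r_c=\sum\xi_\alpha\otimes\eta_\alpha$ lies in
$\Lambda^2\mathfrak{gl}(\P_n)$. On any manifold with an action of $GL(\P_n)$
it defines a skew-symmetric bracket
$\{\varphi,\psi\}=\sum(\xi_\alpha\varphi)(\eta_\alpha\psi)$, and equivariant
maps preserve these brackets. We do not assume the Jacobi identity for them.
The bracket on $\F_n$ is denoted by $\sigma_c$.

There are two ways to compute $\sigma_c$. On the space of bases
$(f_0,\ldots,f_n)$ of $\P_n$, with $F_k=\langle f_0,\ldots,f_{k-1}\rangle$,
any two basis elements $f,g$ satisfy
\begin{equation}
\{f(\lambda),g(\mu)\}=c(\lambda,\mu)\,
\frac{f(\lambda)g(\mu)-g(\lambda)f(\mu)}{\lambda-\mu}.
\label{frames}
\end{equation}
On the space of bases of $\P_n^*$, where a flag is given by annihilators, any
two basis elements $U,W$ satisfy
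\begin{equation}
\{U(h),W(\tilde h)\}=(U\otimes W)\big(r_c(h\otimes\tilde h)\big)
\qquad(h,\tilde h\in\P_n).
\label{coframes}
\end{equation}

Suppose that $f_0$ has $n$ simple roots $\lambda_i$. Then the flag is
determined by the $\lambda_i$ and the values $f_a(\lambda_i)$, $a\ge1$. Let
$T_i$ be the vector field on flags that rescales all values at $\lambda_i$ and
fixes the roots and the other values. It is generated by the operator
$$
f\mapsto f(\lambda_i)\,\ell_i,\qquad
\ell_i(\lambda)=\frac{f_0(\lambda)}{f_0'(\lambda_i)(\lambda-\lambda_i)},
$$
and $\sum_iT_i=0$. Put
$\phi_{ij}=c(\lambda_i,\lambda_j)/(\lambda_i-\lambda_j)$ for $i\ne j$, and
$\phi_{ii}=0$.

\begin{prop}\label{spectral}
For $f,g\in\{f_1,\ldots,f_n\}$ one has
\begin{equation}
\begin{gathered}
\{\lambda_i,\lambda_j\}=0,\qquad
\{f(\lambda_i),\lambda_j\}=c(\lambda_i)f(\lambda_i)\delta_{ij},\\
\{f(\lambda_i),g(\lambda_j)\}=
\phi_{ij}\big(f(\lambda_i)g(\lambda_j)-g(\lambda_i)f(\lambda_j)\big).
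\end{gathered}
\label{dyn}
\end{equation}
In particular $\sigma_c\,d\lambda_i=c(\lambda_i)T_i$, and the field
$\sum\lambda_iT_i$ preserves $\sigma_c$.
\end{prop}

\pf Bracketing the identity $f_0(\lambda_i)=0$ with $f(\mu)$ and using
(\ref{frames}), we get
$$
\{\lambda_i,f(\mu)\}=-c(\lambda_i,\mu)f(\lambda_i)\ell_i(\mu).
$$
This vanishes for $f=f_0$, so the roots commute. The second formula follows
from $\ell_i(\lambda_j)=\delta_{ij}$. By the chain rule,
$\{f(\lambda_i),g(\lambda_j)\}$ is the value of (\ref{frames}) at
$(\lambda_i,\lambda_j)$ plus $\delta_{ij}\,c\,(g'f-f'g)(\lambda_i)$. For $i=j$
the two terms cancel, which gives the third formula. Finally, the substitution
$f(\lambda_i)\mapsto e^{t\lambda_i}f(\lambda_i)$ preserves (\ref{dyn}).
\eop

\noindent{\bf Remark.} Up to terms from $\mathfrak{gl}(\P_n)\wedge\one$ and
Cartan or Jordanian twists, the $r_c$ are the Cremmer-Gervais $r$-matrix and
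its degenerations (\cite{gg}, \cite{op}). The passage from (\ref{frames}) to
(\ref{dyn}) is a version of the known equivalence between these constant
$r$-matrices and the dynamical ones of Calogero-Moser type \cite{fp}. No
results of these papers are used below.
\medskip

Let $X\mapsto X^\tau$ be the transposition with respect to the antidiagonal.
It maps $\H_n$ to itself.

\begin{prop}\label{ident}
On $\H_n$ one has $\pi_k=\sigma_{\lambda^k}$ for $k=0,1,2$. The map $\tau$
changes the sign of each of these brackets.
\end{prop}

\pf The flow (\ref{lax}) can be written as $\dot X=[(X^m)_{>0},X]$. It fixes
$p$, and (\ref{rec}) gives $\dot\q=(X^m)_{>0}\q$. Now
$X^m\q\equiv\lambda^m\q\pmod p$, while multiplication of $\q$ by a lower
triangular matrix does not move the flag. Hence $\nu_m=\sum\lambda_i^mT_i$. By
Proposition \ref{spectral}, $\sigma_1\,dH_{m+1}=\nu_m=\pi_0\,dH_{m+1}$.

By (\ref{action}), the bracket $\sigma_c$ satisfies
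$$
\{q_i(\lambda),q_j(\mu)\}=(\Pi_i\otimes\Pi_j)\,r_c(q_i\otimes q_j).
$$
For $j\le i$ we have $r_c(q_i\otimes q_j)\in\P_i\otimes\P_i$. So the right side
depends only on $q_0,\ldots,q_i$, and not on $n$. In other words, the
projection $\H_n\to\H_i$ onto the lower right block preserves $\sigma_c$. It
clearly preserves $\pi_0$. On $\H_i$ the coefficients of $q_i$ are functions of
$H_1,\ldots,H_i$, which have the same Hamiltonian fields for $\sigma_1$ and
$\pi_0$. Thus the two brackets agree on $q_i(\lambda),q_j(\mu)$ for all
$j\le i$, that is, $\sigma_1=\pi_0$.

Next consider the field generated by
$K=n\lambda-\lambda^2\frac d{d\lambda}\in\mathfrak{gl}(\P_n)$. Write
$K\q\equiv C\q\pmod p$. The matrix $C$ vanishes below the subdiagonal, and
$C_{a,a-1}=a$. By (\ref{action}), $\dot\q=C_{>0}\q$ and
$\dot p\equiv Kp\pmod p$. Apply $K$ to (\ref{rec}), using
$K(\lambda f)=\lambda Kf-\lambda^2f$, and also differentiate (\ref{rec}) along
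the field. Modulo $p$ this gives
$$
([C,X]-X^2)\q\equiv\dot p\,e_1\equiv([C_{>0},X]-\dot X)\q .
$$
The entries of $\q$ form a basis modulo $p$, so $\dot X=X^2+[X,C_{\le0}]$.
This is a field $Y$ of the form (\ref{Y}).

By (\ref{frames}), $\L_Y\sigma_c$ is the bracket defined by
$[r_c,K\otimes\one+\one\otimes K]$. This commutator is obtained from $r_c$ by
applying $\lambda^2\partial_\lambda+\mu^2\partial_\mu$ to the factor
$c(\lambda,\mu)/(\lambda-\mu)$. The latter operator acts as follows:
$$
\frac1{\lambda-\mu}\mapsto-\frac{\lambda+\mu}{\lambda-\mu},\qquad
\frac{\lambda+\mu}{2(\lambda-\mu)}\mapsto-\frac{\lambda\mu}{\lambda-\mu}.
$$
Hence $\L_Y\sigma_1=-2\sigma_\lambda$ and
$\L_Y\sigma_\lambda=-\sigma_{\lambda^2}$. Since $\nu_1$ preserves every
$\sigma_c$, the same holds for any field (\ref{Y}). This proves the first
claim.

The map $\tau$ preserves $\b_-$ and the trace, and it reverses products. So it
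changes the sign of $\pi_0$ and takes a field of the form (\ref{Y}) to another
such field. By (\ref{pi12}) it changes the signs of $\pi_1$ and $\pi_2$.
\eop

\section{}

Let $n\ge2$, and let $\H_n^\circ$ be the preimage of $Rat_n^\circ$ under $M$.
Consider the first row of the adjugate matrix,
$$
A_j(\lambda)=p(\lambda)\big((\lambda\one-X)^{-1}\big)_{1j}.
$$
Here $A_1=q$, and $A_j=x_{1j}\lambda^{n-2}+\ldots$ for $j\ge2$. Put
$$
G_k(X)=\langle A_n,\ldots,A_{n-k+1}\rangle\subset\P_{n-2}\qquad(k=1,\ldots,n-1).
$$

\begin{prop}\label{split}
For $X\in\H_n^\circ$ the subspaces $G_k(X)$ form a complete flag $G(X)$ in
$\P_{n-2}$. The map $\Psi=(M,G)$ is an isomorphism of $\H_n^\circ$ onto an open
subset of $Rat_n^\circ\times\F_{n-2}$. For $k=0,1,2$ it takes $\pi_k$ to the
product bracket $\theta_k\oplus(-\sigma_{\lambda^k})$.
\end{prop}

\pf Pair $a,b\in\C[\lambda]/(p)$ by taking the sum of the residues of $ab/p$
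at the roots of $p$. This pairing is nondegenerate, and the orthogonal
complement of $\P_{n-2}$ consists of the constants. For $f\in\P_n$ let
$U_f\in\P_{n-2}^*$ be the pairing with $fq^{-1}$, the inverse being taken
modulo $p$. Then $f\mapsto U_f$ is an isomorphism
\begin{equation}
\P_n/\langle p,q\rangle\to\P_{n-2}^*,
\label{dual}
\end{equation}
and it depends regularly on $(p,q)\in Rat_n^\circ$.

All $2\times2$ minors of the adjugate of $\lambda\one-X$ are divisible by $p$,
and its first column is $\q$. Hence
$$
q_{n-a}A_j\equiv q\cdot p\,\big((\lambda\one-X)^{-1}\big)_{aj}\pmod p,
$$
and so $U_{q_{n-a}}(A_j)=\delta_{aj}$ for $a,j\ge2$. Thus $A_2,\ldots,A_n$ is a
basis of $\P_{n-2}$, and $G_k$ is the annihilator of the image of
$F_{n+1-k}$. By (\ref{dual}), the flags $F$ with $F_1=\langle p\rangle$ and
$F_2=\langle p,q\rangle$ correspond isomorphically to the flags $G$. This
proves the first two claims.

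It suffices to check the last claim where $p$ has simple roots. We compute
$\sigma_c$ on bases $(f_0,\ldots,f_n)$. Then $M$ is a function of the
$\lambda_i$ and of the differences of $y_i=\ln f_1(\lambda_i)$. For
$f,g\in\{f_2,\ldots,f_n\}$ put
$$
u_i=\frac{f(\lambda_i)}{f_1(\lambda_i)},\qquad
w_i=\frac{g(\lambda_i)}{f_1(\lambda_i)}.
$$
Formulae (\ref{dyn}) and the Leibniz rule give
\begin{equation}
\begin{gathered}
\{y_i,y_j\}=0,\qquad \{y_i,\lambda_j\}=c(\lambda_i)\delta_{ij},\qquad
\{\lambda_i,u_j\}=0,\\
\{y_i,u_j\}=\phi_{ij}(u_j-u_i),\qquad
\{u_i,w_j\}=\phi_{ij}(u_i-u_j)(w_i-w_j).
\end{gathered}
\label{uw}
\end{equation}
Comparison with (\ref{theta}) shows that $M$ takes $\sigma_{\lambda^k}$ to
$\theta_k$.

The flag $G$ is determined by the $n-1$ covectors
$$
U(h)=\sum_j\omega_ju_j,\qquad \omega_j=\frac{h(\lambda_j)}{p'(\lambda_j)}
\qquad(h\in\P_{n-2}),
$$
one for each $f$. They differ from the $U_f$ by a common factor, and they
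commute with the $\lambda_i$. We have $\sum_j\omega_j=0$, and
$\partial\omega_j/\partial\lambda_i=\omega_j/(\lambda_j-\lambda_i)$ for
$j\ne i$. Writing $U(h)=\sum_{j\ne i}\omega_j(u_j-u_i)$, we find that at fixed
$u$
\begin{equation}
\frac{\partial U(h)}{\partial\lambda_i}
=\sum_{j\ne i}\omega_j\frac{u_j-u_i}{\lambda_j-\lambda_i}.
\label{der}
\end{equation}
Since $c(\lambda,\mu)-c(\lambda)=\frac12c'(\lambda)(\mu-\lambda)$, it follows
that
$$
\{y_i,U(h)\}=\sum_{j\ne i}\omega_j(u_j-u_i)\,
\frac{c(\lambda_i,\lambda_j)-c(\lambda_i)}{\lambda_i-\lambda_j}
=-\tfrac12c'(\lambda_i)\,U(h).
$$
So the Hamiltonian field of $y_i$ rescales all the covectors by the same
factor and does not move $G$. Therefore functions of $G$ commute with
functions of $M$.

Let $W$ be the covector that corresponds to $g$. For $h,\tilde h\in\P_{n-2}$
put
$$
\Gamma=r_c(h\otimes\tilde h),\qquad
\Gamma_{ij}=\frac{\Gamma(\lambda_i,\lambda_j)}{p'(\lambda_i)p'(\lambda_j)}.
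$$
The matrix $(\Gamma_{ij})$ is symmetric. Its rows sum to zero, because
$\Gamma\in\P_{n-2}\otimes\P_{n-2}$. Using the last formula in (\ref{uw}) and
symmetrizing in $i,j$, we get
$$
\{U(h),W(\tilde h)\}=\frac12\sum_{i,j}\Gamma_{ij}(u_i-u_j)(w_i-w_j)
=-\sum_{i,j}\Gamma_{ij}u_iw_j=-(U\otimes W)(\Gamma).
$$
By (\ref{coframes}), $G$ takes $\sigma_c$ on $\F_n$ to $-\sigma_c$ on
$\F_{n-2}$. It remains to apply Proposition \ref{ident}.
\eop

For generic $X$ we have $G(X)=F(Z)$ with a unique $Z\in\H_{n-2}$. Define
$$
X^{(0)}=X,\qquad X^{(1)}=Z^\tau,\qquad X^{(s+1)}=(X^{(s)})^{(1)},\qquad
H_j^{(s)}=H_j(X^{(s)}).
$$
Concretely, Gaussian elimination turns $A_n,\ldots,A_2$ into monic polynomials
$g_{n-2},\ldots,g_0$ with $\deg g_j=j$. By (\ref{rec}), $X^{(1)}$ is the matrix
of multiplication by $\lambda$ modulo $g_{n-2}$ in the basis
$g_0,\ldots,g_{n-3}$.

We claim that
\begin{equation}
P_s(z,X)=P_{s-1}(z,X^{(1)})\qquad(s\ge1).
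\label{chop}
\end{equation}
Identify $\C^n$ with $\P_{n-1}$ by $e_j\mapsto A_j$. The span of the last $k$
basis vectors becomes $G_k$. On $G_{n-1}=\P_{n-2}$ the matrix $X$ acts as
multiplication by $\lambda$, since
$(A_1,\ldots,A_n)(\lambda\one-X)=p\,e_1^T$. Hence the two sides of
(\ref{chop}) are proportional to the determinants of multiplication by
$z-\lambda$, viewed as maps
$$
G_{n-s}\to\P_{n-1}/G_s\qquad\mbox{and}\qquad
G_{n-s}\cap\P_{n-3}\to\P_{n-2}/G_s .
$$
The second map is a restriction of the first. We have
$G_{n-s}=(G_{n-s}\cap\P_{n-3})\oplus G_1$, and the induced map
$G_1\to\P_{n-1}/\P_{n-2}$ is an isomorphism independent of $z$. This proves
(\ref{chop}).

By Propositions \ref{ident} and \ref{split}, $X\mapsto(M(X),X^{(1)})$ is a
birational map from $\H_n$ to $Rat_n\times\H_{n-2}$ that takes $\pi_k$ to
$\theta_k\oplus\pi_k$ for $k=0,1,2$. The space $\H_0$ is a point, and
$\H_1=Rat_1$ carries zero brackets. Induction on $n$, together with
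(\ref{chop}) and (\ref{lenardRat}), now gives our main result.

\begin{thm}\label{main}
The map
$$
\Phi:\ \H_n\dashrightarrow Rat_n\times Rat_{n-2}\times Rat_{n-4}\times\cdots,
\qquad X\mapsto\big(M(X^{(s)})\big)_{0\le s<n/2},
$$
is birational. The denominator of $M(X^{(s)})$ is the chopping polynomial
$P_s$. For $k=0,1,2$ the map $\Phi$ takes $\pi_k$ to
$\theta_k\oplus\theta_k\oplus\cdots$.

For $k\ge3$ define $\pi_k$ as the pull-back of
$\theta_k\oplus\theta_k\oplus\cdots$. Then $\pi_0,\pi_1,\pi_2,\pi_3,\ldots$ are
compatible rational Poisson brackets on $\H_n$. All the functions $H_j^{(s)}$
are in involution for each of them, and
\begin{equation}
\pi_k\,dH_j^{(s)}=\pi_0\,dH_{j+k}^{(s)}.
\label{lenard}
\end{equation}
In particular, $\nu_m=\pi_k\,dH_{m+1-k}$ for all $k\ge0$.
\end{thm}

Each factor, with its brackets $\theta_k$, is birationally the tridiagonal
Toda lattice with the multi-Hamiltonian structure of \cite{fg}. The flows
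(\ref{lax}) move only the first factor, and the flows of the chopping
integrals move the others. The local geometry of the pencil can now be read
off.

\begin{cor}\label{kron}
Near a generic point, $(\H_n,\pi_0,\pi_1)$ is isomorphic to an open subset of
a product of Kronecker blocks with constant coefficients, of dimensions
$2n-1,2n-5,2n-9,\ldots$.
\end{cor}

\pf It is enough to consider one factor $Rat_m$. For the tridiagonal lattice
the statement is proved in \cite{gz}; we give explicit coordinates. Write
$p=\lambda^m+\sum_{i<m}a_i\lambda^i$ and put
$$
b_j=\sum_{i=1}^m\frac{\lambda_i^j\,y_i}{p'(\lambda_i)}\qquad(j=0,\ldots,m-2).
$$
The $a_i,b_j$ are local coordinates on $Rat_m$. Let $k=0$ or $1$. The $a_i$
commute. By (\ref{theta}) and Lagrange interpolation,
$\{p(z),b_j\}_k=z^{j+k}$, that is, $\{a_i,b_j\}_k=\delta_{i,j+k}$. Put
$\omega_i=\lambda_i^j/p'(\lambda_i)$ and
$\tilde\omega_i=\lambda_i^l/p'(\lambda_i)$. Formula (\ref{der}), with $y$ in
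place of $u$, gives
$$
\{b_j,b_l\}_k=\frac12\sum_{i\ne t}
\frac{\lambda_i^k-\lambda_t^k}{\lambda_i-\lambda_t}\,
(\omega_i\tilde\omega_t-\tilde\omega_i\omega_t)(y_i-y_t).
$$
This is zero for $k=0$. It is also zero for $k=1$, because
$\sum\omega_i=\sum\tilde\omega_i=0$. We have obtained the normal form of the
Kronecker block of dimension $2m-1$.
\eop

\noindent{\bf Remark.} The block dimensions proposed for the complete Toda
lattice in \cite{gz} are $2k-1,2k-3,\ldots$. They add up to $k^2$, and so they
do not describe $\H_n$. Corollary \ref{kron} establishes the conjectured
Kronecker property for the Kostant-Toda pencil; we make no claim about other
versions of the full lattice.
\medskip

The poles of the higher brackets are not an artifact of the construction.

\begin{prop}\label{poles}
Let $n\ge4$ and $k\ge3$. No polynomial bivector $\pi$ on $\H_n$ satisfies
$\pi\,dH_1^{(1)}=\pi_0\,dH_{k+1}^{(1)}$. Thus the relations (\ref{lenard})
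cannot be continued polynomially beyond the cubic bracket.
\end{prop}

\pf Put $m=n-2$, and let $\mu_1,\ldots,\mu_m$ be the roots of
$A_n=x_{1n}\lambda^m+\ldots$. The function $x_{1n}H_1^{(1)}$ is a polynomial.
So for polynomial $\pi$ the field $\pi\,dH_1^{(1)}$ has a pole of order at most
$2$ along $x_{1n}=0$. We show that $\pi_0\,dH_{k+1}^{(1)}$ has a pole of order
$k$ there. By Propositions \ref{split} and \ref{spectral}, $\Psi$ takes this
field to the following field on $\F_m$:
\begin{equation}
-\sum_{i=1}^m\mu_i^kT_i=\sum_{i=2}^m(\mu_1^k-\mu_i^k)T_i .
\label{pole}
\end{equation}

The hyperplane $x_{1n}=0$ meets $\H_n^\circ$, for instance in generic
tridiagonal matrices. Hence $\Psi$ identifies an open part of it with an open
part of the irreducible hypersurface $G_1\subset\P_{m-1}$. At a generic point
of this hypersurface $A_n$ has degree $m-1$ and simple roots, and
$G_2=\langle A_n,f\rangle$ with $\deg f=m$. Since $m\ge2$, also
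$\lambda A_n\notin G_2$.

Near such a point one root, say $\mu_1$, has a simple pole along $x_{1n}=0$.
The other roots and the fields $T_2,\ldots,T_m$ are regular. At the point
itself, $T_2+\cdots+T_m$ is generated by the operator of reduction modulo
$A_n$. This operator sends $f$ to $f-(\alpha\lambda+\beta)A_n$ with
$\alpha\ne0$, which is not in $G_2$. So $T_2+\cdots+T_m\ne0$, and (\ref{pole})
has a pole of order $k$.
\eop

\section{}

We turn to an arbitrary coadjoint orbit $\O\subset\H_n$. Call it
{\it decomposable} if, for some $j$ with $1\le j<n$, all entries $x_{ab}$ with
$a\le j<b$ vanish. This condition holds either at all points of $\O$ or at
none. The matrices that satisfy it form a Poisson submanifold
$\H_j\times\H_{n-j}$, on which each $H_m$ is a sum over the two diagonal
blocks. Hence every orbit is a product of indecomposable ones, and the flows
(\ref{lax}) decouple accordingly. It is therefore enough to treat
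indecomposable orbits with $n\ge2$.

\begin{prop}\label{meets}
If $\O$ is indecomposable, then $\O\cap\H_n^\circ$ is open and dense in $\O$.
\end{prop}

\pf Since $\O$ is irreducible, we need only one point of the intersection. Fix
$X\in\O$. We first show that, for generic $L\in\n_-$, the matrix $X+L$ has no
eigenvector $v$ with $v_1=0$.

For $j\ge2$ consider the pairs $(L,v)$ such that $v_1=\cdots=v_{j-1}=0$,
$v_j=1$, and $(X+L)v=\lambda v$ for some $\lambda$. The rows $a<j$ of this
equation read $\sum_{b\ge j}x_{ab}v_b=0$. By indecomposability they are not all
trivial, so $v$ ranges over a set of dimension less than $n-j$, possibly empty.
Row $j$ determines $\lambda$. The rows $a>j$ determine the $n-j$ entries
$L_{aj}$ in terms of $v$ and the other entries of $L$. Thus the pairs form a
set of dimension less than $\dim\n_-$, and the assertion follows.

Put $S=X+L$. The matrix with columns $e_1,Se_1,\ldots,S^{n-1}e_1$ is upper
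unipotent when $L=0$. So for generic $L$ it factors as $bu$, with $b\in\B_-$
and $u$ upper unipotent. Then $\tilde X=b^{-1}Sb$ is obtained from a companion
matrix by conjugation with $u$, and hence lies in $\H_n$. Since
$\tilde X_{\ge0}=(b^{-1}Xb)_{\ge0}$, it lies in $\O$. As $b$ preserves the
hyperplane $v_1=0$, the matrix $\tilde X$ has no eigenvector in this
hyperplane. By (\ref{rec}), a common root $\lambda_i$ of $p$ and $q$ would give
such an eigenvector, namely $\q(\lambda_i)$. Therefore
$\tilde X\in\H_n^\circ$.
\eop

The function $H_1$ is constant on $\O$, while its Hamiltonian field for a
second bracket has to be $\nu_1$. So, as in \cite{fg}, one parameter must be
added. Let $D$ be either $\one$ or the elementary matrix $E_{11}$, and put
$$
\M=\O+\C D,\qquad \M^\circ=\M\cap\H_n^\circ .
$$
Each $\O+tD$ is an indecomposable orbit. Thus $\M$ is a Poisson submanifold for
$\pi_0$, and $\M^\circ$ is dense in it.

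The first row of the adjugate of a matrix does not involve the first column of
that matrix. Hence $G(X+tE_{11})=G(X)$, and for $D=E_{11}$ we put
$\Psi_D=\Psi$. For $D=\one$ we put
$$
\Psi_D(X)=\big(M(X),\,G(X-\tfrac1nH_1(X)\one)\big).
$$
This is $\Psi$ followed by the shift $h(\lambda)\mapsto h(\lambda+H_1/n)$ in
the second factor. Shifts preserve $\sigma_1$, and $H_1$ is a Casimir of
$\theta_0$. So in both cases $\Psi_D$ is an open embedding of $\H_n^\circ$ that
takes $\pi_0$ to $\theta_0\oplus(-\sigma_1)$, and its second component is
constant in the direction $D$.

The tangent space to $\M^\circ$ is spanned by the image of $\pi_0$ and by $D$.
The image of $\theta_0$ is the hyperplane $dH_1=0$, and $dH_1(D)\ne0$.
Therefore $\Psi_D$ identifies this tangent space with
\begin{equation}
T\,Rat_n\oplus\operatorname{Im}\sigma_1 .
\label{tangent}
\end{equation}
In particular, the bivectors $\theta_k\oplus0$ are tangent to $\M^\circ$. Let
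$\pi_0^\M$ be the restriction of $\pi_0$ to $\M^\circ$. For $k\ge1$ let
$\pi_k^\M$ be the restriction of the pull-back of $\theta_k\oplus0$. Any linear
combination of these is the restriction of a product of two Poisson brackets to
a Poisson submanifold. Taking (\ref{lenardRat}) into account, we arrive at

\begin{thm}\label{orbits}
For every indecomposable coadjoint orbit $\O$, the brackets $\pi_k^\M$
$(k\ge0)$ are compatible rational Poisson brackets on $\M=\O+\C D$, regular on
$\M^\circ$. The first of them is the linear bracket, and
$$
\nu_m=\pi_k^\M\,dH_{m+1-k}\qquad(k,m\ge0).
$$
The Weyl function is a submersion $\M^\circ\to Rat_n$ that takes $\pi_k^\M$ to
$\theta_k$ for all $k$.
\end{thm}

\noindent{\bf Remarks. 1.} If $\dim\O=2n-2$, then the second summand of
(\ref{tangent}) is zero and the $\pi_k^\M$ are the pull-backs of the
$\theta_k$. For elementary orbits this is Theorem 3.3 of \cite{fg}.

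{\bf 2.} The brackets of Theorem \ref{main} are in general not tangent to
$\M$ for $k\ge1$, because they move the remaining Casimirs $H_1^{(s)}$ of
$\pi_0$. This is why the two theorems use different families.
\medskip

It remains to construct master symmetries. As in \cite{fg}, let
$\V_l=\sum_i\lambda_i^{l+1}\partial/\partial\lambda_i$ $(l\ge1)$ in the
coordinates $\lambda_i,y_i$. Before $q$ is normalized to be monic, this field
is given by
$$
\dot p=-(\lambda^{l+1}p'\bmod p),\qquad \dot q=-(\lambda^{l+1}q'\bmod p).
$$
It commutes with rescaling of $q$, so it induces a regular field on $Rat_n$.
Let $Y_l$ be the pull-back of $\V_l\oplus\V_l\oplus\cdots$ by $\Phi$. Let
$Y_l^\M$ be the pull-back of $\V_l\oplus0$ by $\Psi_D$; it is tangent to
$\M^\circ$ by (\ref{tangent}).

\begin{thm}\label{master}
For $l,m,j\ge1$ and $k\ge0$, the rational vector fields $Y_l$ on $\H_n$
satisfy
\begin{itemize}
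\item[(i)] $\L_{Y_l}H_j^{(s)}=(j+l)H_{j+l}^{(s)}$;
\item[(ii)] $\L_{Y_l}\pi_k=(k-l-1)\pi_{k+l}$;
\item[(iii)] $[Y_l,Y_m]=(m-l)Y_{l+m}$ and $[Y_l,\nu_m]=m\,\nu_{l+m}$.
\end{itemize}
The same relations, with $s=0$, hold for $Y_l^\M$ and $\pi_k^\M$ on
$\M^\circ$.
\end{thm}

\pf By Theorem \ref{main} it suffices to check the relations on each factor,
in the coordinates (\ref{theta}). There (i) and (iii) are immediate, since
$\nu_m=\sum\lambda_i^m\partial/\partial y_i$ on the first factor and
$\nu_m=0$ on the others. For (ii), the only nonzero components of the Lie
derivative are
$$
\V_l\{y_i,\lambda_i\}_k-\{y_i,\lambda_i^{l+1}\}_k=(k-l-1)\lambda_i^{k+l}.
$$
On $\M^\circ$ the same computation applies to the first factor. The field
$\V_l\oplus0$ preserves $0\oplus\sigma_1$, and $\pi^\M_{k+l}$ has no second
component because $k+l\ge1$. So (ii) holds there as well.
\eop

\end{document}
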